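\documentclass[prl,twocolumn]{revtex4}

\usepackage{amsmath}

\newcommand\ba{{\mathbf{a}}}
\newcommand\bb{{\mathbf{b}}}
\newcommand\bn{{\mathbf{n}}}
\newcommand\bw{{\mathbf{w}}}
\newcommand\bx{{\mathbf{x}}}
\newcommand\bX{{\mathbf{X}}}
\newcommand\bzero{{\mathbf{0}}}
\newcommand\cd{\cdot}
\newcommand\al{\alpha}
\newcommand\ga{\gamma}
\newcommand\ka{\kappa}
\newcommand\la{\lambda}
\newcommand\si{\sigma}
\newcommand\jb{{\bar\jmath}}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Limiting velocities for string collisions with any number of Y junctions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the collision of two straight Nambu--Goto strings, allowing
the outcome to be any finite web of strings and Y junctions, of any
shape.  We prove that every such web expands self-similarly and is the
unique minimum of a convex function.  For sufficiently light strings the
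only web is the familiar single link, so the known bounds on the
collision velocity hold without any ansatz.  Heavier strings can evade
these bounds by forming a box with four junctions.  As a result, exactly
two pairs of distinct $(p,q)$ strings have a limiting velocity for
junction formation: F with D, and $(1,1)$ with $(1,-1)$.
\end{abstract}

\maketitle

Networks in which three strings can meet at a junction arise in brane
inflation, where F- and D-strings bind into $(p,q)$ strings \cite{CMP},
and in field theories with $Z_N$ or non-abelian strings
\cite{VV,SP,Yamada}.  Their evolution depends on how often two strings
become attached when they cross.  This rate is an input to the
multi-tension models from which the signatures of cosmic superstrings
are computed \cite{AC,ACMRRV}.

Copeland, Kibble and Steer \cite{CKS1} found that kinematics alone
restricts the process.  Two strings of tension $\mu_1$, moving with
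velocities $\pm v$, can zip together into a link of tension $\mu_3$ only
if
\begin{equation}
\ga\equiv(1-v^2)^{-1/2}<2\mu_1/\mu_3. \label{cks}
\end{equation}
(Earlier versions appear in Refs.~\cite{Artru,BK}.)  The constraint was
extended to unequal tensions in Ref.~\cite{CKS2}, and was put in closed
form and applied to $(p,q)$ strings in Ref.~\cite{CFKS}.  It has since
been compared with field theory \cite{Salmi,BS}, and adapted to loops
\cite{FKKB} and to strings with currents \cite{SLYH,RAM}.  These analytic
treatments suppose that a crossing produces just one link, and for
straight strings the link is taken to be straight and in uniform motion.
The conclusion usually drawn, that faster abelian strings must pass
through each other, requires that there be no other solutions.  That is
not obvious, especially as simulations show that one Y junction can break
up into three \cite{Bevis}.

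In this paper we drop both assumptions.  We show first that the straight
ansatz is forced by the equations of motion, however many junctions
form, and we obtain a necessary and sufficient condition for the
formation of any given web.  We then prove that a web with more than one
link requires one of the colliding strings to split into two with
$\mu^2>\mu_a^2+\mu_b^2$.  Where this is impossible, the known constraints
apply to every web.  Where both strings can split suitably, we construct
a solution with four junctions that exists at velocities arbitrarily
close to that of light.  Together these results decide, for every pair of
$(p,q)$ strings, whether there is a limiting velocity.  Like those of
Ref.~\cite{CKS1} they are kinematical, and do not give the probability of
an allowed process.

We use the equations of motion of Ref.~\cite{CKS1}, for massless
junctions in flat space-time.  Let the index $j$ label an \emph{end} of a
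string, and let $\si$ increase towards that end, which lies at
$\si=s_j(t)$.  In the conformal temporal gauge,
\begin{equation}
\bx_j=\tfrac12[\ba_j(\si+t)+\bb_j(\si-t)],\qquad
\ba_j'^2=\bb_j'^2=1,
\end{equation}
and causality requires $|\dot s_j|\le1$.  The three ends that meet at a
junction $\bX(t)$ obey
\begin{gather}
\ba_j(s_j+t)+\bb_j(s_j-t)=2\bX, \label{meet}\\
\sum_j\mu_j[(1+\dot s_j)\ba_j'+(1-\dot s_j)\bb_j']=\bzero,
\label{mom}\\
\sum_j\mu_j\dot s_j=0. \label{en}
\end{gather}
We ask only that $\ba_j$, $\bb_j$ and $s_j$ be Lipschitz functions
satisfying these equations almost everywhere, so any number of kinks is
allowed.  The tensions at each junction are assumed to obey the triangle
inequalities strictly; in the marginal case there is no binding.

Before the collision the strings, of tensions $\mu_1$ and $\mu_2$, are
\begin{equation}
\bx_{1,2}=(-\ga^{-1}\si\cos\al,\mp\ga^{-1}\si\sin\al,\pm vt),
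\end{equation}
with $0<v<1$ and $0<\al<\pi/2$.  The point of impact divides them into
four semi-infinite \emph{legs}.  On each leg the incoming wave is
constant, and the null vector $k_j=(1,-\bb_j')$ is one of
\begin{equation}
k_{1,2}=(1,\ga^{-1}\cos\al,\pm\ga^{-1}\sin\al,\pm v), \label{k}
\end{equation}
or one of their images $\bar k_{1,2}$ under a half-turn about the
$z$-axis.

By a \emph{web} we mean a solution, on some interval $0<t<t_0$, in which
the legs end on a finite set of junctions, joined to one another by
finite strings, or \emph{links}, to form a fixed connected graph.  The
junctions all start from the origin, with $s_j(0)=0$.  For $t>0$ each link
has positive invariant length, and each junction lies inside the light
cone, $|\bX|<t$.  Nothing else is assumed about the shapes of the strings
or the motion of the junctions.

Choose $\ba_j(0)=\bb_j(0)=\bzero$, and define the four-vectors
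$X=(t,\bX)$ and
\begin{equation}
\begin{split}
A_j&=\int_0^{t+s_j}du\,\bigl(1,\ba_j'(u)\bigr),\\
B_j&=\int_0^{t-s_j}du\,\bigl(1,-\bb_j'(-u)\bigr).
\end{split}
\end{equation}
These add up the waves that have left and reached the end $j$ since the
collision.  As integrals of future-pointing null vectors, they lie in the
closed forward light cone.  With signature $(+,-,-,-)$, the product of two
nonzero vectors in this cone is positive, unless they are null and
parallel, when it vanishes.  Equation (\ref{meet}) and the time integrals
of (\ref{mom}) and (\ref{en}) read
\begin{equation}
A_j+B_j=2X,\qquad \sum_j\mu_j(A_j-B_j)=0. \label{lin}
\end{equation}
Taking the product of the second relation with $2X$, we find at each
junction
\begin{equation}
\sum_j\mu_j(A_j^2-B_j^2)=0. \label{quad}
\end{equation}

On a leg, $B_j=(t-s_j)k_j$, so $B_j^2=0$.  On a link with ends $j$ and
$\jb$, the wave that leaves one end is the wave that later reaches the
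other: $\bb_\jb(-u)=\ba_j(u)$.  Hence
\begin{equation}
D_j\equiv A_j-B_\jb=\int_{t-s_\jb}^{t+s_j}du\,\bigl(1,\ba_j'(u)\bigr)
\end{equation}
also lies in the forward cone.  It is not zero, because its time
component is the invariant length $\ell=s_j+s_\jb$ of the link.  Summing
(\ref{quad}) over all the junctions gives
\begin{equation}
\sum_{\rm legs}\mu_jA_j^2+
\sum_{\rm link\ ends}\mu_j\bigl(D_j^2+2D_j\cd B_\jb\bigr)=0.
\label{key}
\end{equation}
No term here is negative, so every term vanishes.  Thus $A_j$ is null on
each leg, while on each link $D_j$ is null and $B_\jb$ is a multiple of
it.  All the $A_j$ and $B_j$ are therefore null.  None is zero, since
$A_j+B_j$ is timelike.  On the links we have
\begin{equation}
A_j=\ka_jB_\jb,\qquad \ka_j=\frac{t+s_j}{t-s_\jb}>1. \label{kappa}
\end{equation}

These relations have a simple geometrical meaning.  Fix $t$, and at each
junction write $X=\tau U$ with $U^2=1$, so that $U$ is the four-velocity
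corresponding to the mean velocity $\bX/t$.  The four-velocities form a
hyperbolic space, with distance given by $\cosh d(U,U')=U\cd U'$.  In terms
of ordinary velocities this space is the unit ball, its geodesics are
straight lines, and null directions are points of its boundary.  Since
$A_j$ and $B_j$ are null, (\ref{lin}) gives
\begin{gather}
B_j=\tau(U+e_j),\qquad A_j=\tau(U-e_j), \label{AB}\\
\sum_j\mu_je_j=0, \label{bal}
\end{gather}
where $e_j\cd U=0$ and $e_j^2=-1$.  Thus $e_j$ is a unit tangent vector at
$U$.  On a leg, $U+e_j\propto k_j$, so $e_j$ points along the geodesic to
the boundary point $k_j$.  On a link, the junction at the far end lies at
\begin{equation}
\tfrac12\bigl(\ka_\jb B_j+\ka_j^{-1}A_j\bigr)
\propto U\cosh d+e_j\sinh d,
\end{equation}
where $e^{2d}=\ka_j\ka_\jb>1$.  Its velocity is therefore at a distance
$d>0$ from $U$, in the direction $e_j$.  So the velocities are the
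vertices of a net of geodesics, and (\ref{bal}) says that the tensions in
this net are in static equilibrium.  By the strict triangle inequalities,
no two of the $e_j$ at a junction are collinear.

Now label the junctions by $J,K,\dots$, and consider
\begin{equation}
L=\sum_{\rm legs}\mu_j\ln(k_j\cd U_J)
+\sum_{\rm links}\mu_j\,d(U_J,U_K), \label{L}
\end{equation}
where each term involves the junctions on which that string ends.  For
equal tensions this is essentially the string-length measure used for
junctions in the Lund model \cite{SS}.  (Geodesic nets also describe
self-similar networks moving by curvature \cite{MS}.)  The gradient of
each term with respect to $U_J$ is $-\mu_je_j$, so (\ref{bal}) states that
$L$ is stationary.

Let the $U_J$ move along geodesics, with tangent vectors $w_J$.  Write
$\langle\ ,\ \rangle$ for the positive metric on tangent vectors, and
$w^\perp$ for the part of $w$ orthogonal to the string in question.  The
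second derivative of $\ln(k_j\cd U_J)$ is $|w_J^\perp|^2$, and that of
$d(U_J,U_K)$, where $d>0$, is
\begin{equation}
\frac{(|w_J^\perp|^2+|w_K^\perp|^2)\cosh d
-2\langle w_J^\perp,w_K^\perp\rangle}{\sinh d}.
\end{equation}
Each is positive unless the transverse parts vanish.  The distance is
also convex where it vanishes \cite{BH}, so $L$ is convex everywhere.  At a
solution of (\ref{bal}) its Hessian is positive definite, because a
nonzero $w_J$ cannot be parallel to all three strings.  Such a solution is
therefore the only minimum of $L$.  But $L$ does not depend on $t$, so
neither do the $U_J$.  It follows that $X$, $A_j$, $B_j$ and $s_j$ are all
proportional to $t$, and the outgoing waves $\ba_j'$ are constant.

Conversely, suppose that $L$ has a minimum at which $d>0$ on every link.
Put $X=tU/U^0$ at each junction, and define $A_j$ and $B_j$ by (\ref{AB}).
This fixes constant unit vectors $\ba_j',\bb_j'$ and rates $|\dot s_j|<1$
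that satisfy (\ref{meet})--(\ref{en}), with the correct incoming waves on
the legs.  On a link, $A_j$ and $B_\jb$ point to the same end of one
geodesic, so the waves match, and $\ka_j\ka_\jb=e^{2d}>1$.  Both $\ka_j-1$
and $\ka_\jb-1$ have the sign of $\ell$, so $\ell>0$.

We have proved the following.  \emph{A web with a given graph and given
tensions exists if and only if $L$ has a minimum at which $d>0$ on every
link.  It is then unique, its junctions move with constant velocities,
and its strings are straight, apart from a kink where each leg crosses the
light cone.}  Inside the cone, the web is the net in the unit ball
enlarged by the factor $t$.

Nothing was lost by taking the graph to be connected, for the argument
applies to any connected piece that contains a junction.  The convex hull
of such a piece is not a segment, and by (\ref{bal}) it has no corner at a
junction.  So the piece has at least three legs, and the fourth has
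nowhere else to end.

The criterion also constrains curved strings.  If $\ba'$ and $\bb'$ are
continuous at the point of impact, then $B_j=(t-s_j)k_j+o(t)$ on the legs.
Suppose that every $\ell/t$ and every $1-|\bX|/t$ stays away from zero as
$t\to0$.  The vectors $A_j/t$ and $B_j/t$ are bounded, so they converge
along some sequence of times, and the limits obey all the relations used
to derive (\ref{bal}).  Such a web can therefore form only if it is allowed
for the straight strings tangent to the colliding ones.

Next we ask which graphs can occur.  Let $H$ be the convex hull of the
junction velocities alone.  Every link lies in $H$, so at a corner of $H$
three links cannot balance.  Each corner is therefore occupied by a
junction with one or two legs, and there are two, three or four corners.

If there are two, all the links are collinear.  No junction can then have
more than one link, and the web is a single link with two legs at each
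end.  If there are three, at most one of them carries two legs, while at
least two angles of a hyperbolic triangle are acute.  So some corner with
one leg is acute.  If there are four, each carries one leg, and we can
adapt a classical argument about Euclidean tetrahedra.  The twelve angles
of the four triangles formed by the corners add up to less than $4\pi$.
At some corner, therefore, the three angles add up to less than $\pi$.
None of the three exceeds the sum of the other two, so each is less than
$\pi/2$.  (This remains true if the corners are coplanar.)

In the last two cases we have found a junction with one leg from which
the directions to the other corners make acute angles with each other.
The directions $e_a,e_b$ of its two links are non-negative combinations of
these, so $\langle e_a,e_b\rangle>0$.  By (\ref{bal}), the tension $\mu$ of
the leg obeys
\begin{equation}
\mu^2=|\mu_ae_a+\mu_be_b|^2>\mu_a^2+\mu_b^2. \label{acute}
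\end{equation}

Let us call a string \emph{light} if $\mu^2\le\mu_a^2+\mu_b^2$ at every
junction on which the theory allows it to end.  We conclude that
\emph{when two light strings collide, the only possible webs are the
straight single links.}  These are the $x$-, $y$- and $z$-links of
Refs.~\cite{CKS1,CKS2}, one for each way of pairing the legs.  Any string
whose tension is at most $\sqrt2$ times the smallest in the theory is
light.  For such strings the single-link constraints are exhaustive.  In
particular, no web of Y junctions can release two light non-abelian
strings from the locked configuration predicted in Ref.~\cite{CKS1}.

\begin{figure}
\begin{picture}(170,100)
\thicklines
\put(60,30){\line(1,0){50}}
\put(60,70){\line(1,0){50}}
\put(60,30){\line(0,1){40}}
\put(110,30){\line(0,1){40}}
\put(110,70){\line(2,1){34}}
\put(60,70){\line(-2,1){34}}
\put(110,30){\line(2,-1){34}}
\put(60,30){\line(-2,-1){34}}
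\put(148,86){$k_1$}
\put(148,8){$k_2$}
\put(12,86){$\bar k_1$}
\put(12,8){$\bar k_2$}
\put(80,75){$\nu_1$}
\put(80,20){$\nu_2$}
\put(114,47){$\la$}
\put(50,47){$\la$}
\put(103,75){$U$}
\put(103,18){$V$}
\end{picture}
\caption{The graph of the box.  Links are labeled by their tensions and
legs by their null vectors.  In general the solution is not planar.}
\end{figure}

For heavier strings there is another possibility, the \emph{box} of
Fig.~1.  The two halves of string $i$ remain joined by a link of tension
$\nu_i$, while two links of tension $\la$ run from string 1 to string 2.
One may think of it as a partial intercommuting, in which a common
constituent of the two strings reconnects and the remainders pass through.

By uniqueness, a box is symmetric under the half-turn about the $z$-axis.
Let $U$ and $V$ be the velocities of the junctions on the legs $k_1$ and
$k_2$.  Let $r$ be the distance from the $z$-axis in velocity space, and
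put $h_i(U)=\ln(k_i\cd U)$.  On symmetric configurations $L=2G$, where
\begin{equation}
\begin{split}
G={}&\mu_1h_1(U)+\mu_2h_2(V)\\
&+\nu_1r(U)+\nu_2r(V)+\la\,d(U,V).
\end{split}
\end{equation}
Where $r(U)$, $r(V)$ and $d(U,V)$ are positive, stationarity of $G$ is just
(\ref{bal}).  So the box exists if and only if $G$ has a minimum at which
all three are positive.

The minimum of $G$ is attained whenever
\begin{equation}
0<\mu_i-\la<\nu_i\qquad(i=1,2). \label{coer}
\end{equation}
To see this, note that $h_i$ has unit gradient, and that
$2(k_1\cd U)(k_2\cd U)\ge k_1\cd k_2$.  Hence
$h_1(U)+h_2(V)+d(U,V)\ge\ln(k_1\cd k_2/2)$.  Also
$h_i(U)+r(U)\ge h_i(U_0)$, where $U_0$ is the point of the axis nearest to
$U$.  Up to a constant, $G$ is thus bounded below by
\begin{equation}
(\mu_1-\la)h_1(U_0)+(\nu_1+\la-\mu_1)r(U)
\end{equation}
plus the corresponding expression for $V$.  At the point of the axis with
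rapidity $\zeta$ we have $h_{1,2}=\ln[\ga^{-1}\cosh(\zeta\mp\eta)]$, where
$\eta=\artanh v$.  So $G\to\infty$ if $U$ or $V$ goes to infinity.

On the axis, $\mu_1h_1+\mu_2h_2$ has a single minimum, which we call $O$.
There the legs $k_{1,2}$ pull along the axis with opposite forces $\pm P$,
where
\begin{equation}
\artanh\frac{P}{\mu_1}+\artanh\frac{P}{\mu_2}=2\artanh v. \label{P}
\end{equation}
Their transverse pulls have magnitudes $\rho_i=(\mu_i^2-P^2)^{1/2}$ and
azimuths $\pm\al$.  As $v$ increases from 0 to 1, $P$ increases from 0 to
the smaller of $\mu_1$ and $\mu_2$.

It is useful to recover the single $x$-link at this point.  For it,
$L=2G(U,U)$ with $\nu_1+\nu_2=\mu_3$.  Since $\mu_3>|\mu_1-\mu_2|$, we can
choose $\la$ and the $\nu_i$ to satisfy (\ref{coer}), so there is a minimum.
It lies off the axis precisely when the transverse pull at $O$ exceeds
$\mu_3$, that is, when
\begin{equation}
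\mu_3^2<\rho_1^2+\rho_2^2+2\rho_1\rho_2\cos2\al. \label{link}
\end{equation}
This is the known constraint \cite{CKS2,CFKS} in different variables.  For
equal tensions it reads $\mu_3<2\mu_1\ga^{-1}\cos\al$, which implies
(\ref{cks}).  For a $y$-link one replaces $\al$ by $\pi/2-\al$.

Returning to the box, suppose that
\begin{equation}
\mu_i^2\ge\nu_i^2+\la^2\qquad(i=1,2), \label{heavy}
\end{equation}
with strict inequality for at least one $i$.  Together with the triangle
inequalities this gives (\ref{coer}), so $G$ has a minimum.  There are four
ways in which it could fail to describe a box.

(a) $U$ and $V$ are distinct points of the axis.  Balance along the axis
makes the axial pull of each leg equal to $\la$ in magnitude.  Its
transverse pull is then $(\mu_i^2-\la^2)^{1/2}$, and at a minimum this
cannot exceed $\nu_i$.  That contradicts the strict inequality in
(\ref{heavy}).

(b) $U=V$, off the axis.  Let $n=\nabla r$ and $f_i=\mu_ie_i-\nu_in$.
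Moving $U$ and $V$ together gives $f_1+f_2=0$, and moving them separately
gives $|f_i|\le\la$.  But then
\begin{equation}
2\nu_i\langle f_i,n\rangle=\mu_i^2-\nu_i^2-|f_i|^2
\ge\mu_i^2-\nu_i^2-\la^2.
\end{equation}
So both $\langle f_i,n\rangle$ are non-negative and one is positive,
although their sum is zero.

(c) Just one of the points, say $V$, is on the axis.  Rotating $U$ about
the axis changes only $h_1$, so $U$ has the azimuth $\al$ of $k_1$.  At $V$
the link towards $U$ and the leg pull along the axis with opposite forces
$\pm F$, where $|F|<\la$.  Their transverse pulls are
\begin{equation}
(\la^2-F^2)^{1/2},\qquad(\mu_2^2-F^2)^{1/2}, \label{trans}
\end{equation}
at azimuths $\al$ and $-\al$, and at a minimum the resultant cannot exceed
$\nu_2$.  For $\al\le\pi/4$ this is impossible, because its square is at
least $\mu_2^2+\la^2-2F^2>\mu_2^2-\la^2\ge\nu_2^2$.

(d) $U=V$, on the axis.  Moving both along the axis shows that the point
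is $O$.  Moving $U$ alone then requires $P\le\la$.

By (\ref{P}), we have therefore shown that \emph{under the condition
(\ref{heavy}) the box exists for all $\al\le\pi/4$ and all $v$ such that}
\begin{equation}
2\artanh v>\artanh\frac{\la}{\mu_1}+\artanh\frac{\la}{\mu_2}.
\label{boxv}
\end{equation}
In contrast to (\ref{cks}), this places no upper limit on $v$.

Two conservation laws give more information.  In cylindrical coordinates
about the axis, the metric of velocity space is
$dr^2+\cosh^2\!r\,d\zeta^2+\sinh^2\!r\,d\phi^2$.  Follow the path from $k_2$
through $V$ and $U$ to $k_1$, with arc length $l$ and local tension $m$.
The quantities
\begin{equation}
F=m\cosh^2\!r\,\frac{d\zeta}{dl},\qquad
M=m\sinh^2\!r\,\frac{d\phi}{dl}
\end{equation}
are constant along each geodesic.  They do not change at $U$ or $V$, where
the third string pulls radially.  Neither vanishes for a box, since between
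the ends of the path $\zeta$ changes by $2\eta$ and the azimuths differ by
$2\al$, which is not a multiple of $\pi$.  So $\zeta$ is monotonic and the
path avoids the axis.  The path is then disjoint from its image under the
half-turn, while the links $\nu_i$ lie at two different constant values of
$\zeta$.  Thus the box never intersects itself.

Moreover, \emph{if both inequalities (\ref{heavy}) are strict, the box exists
at every angle once $v$ is close enough to 1.}  We need only exclude case
(c).  There the difference of the two pulls (\ref{trans}) is at most
$\nu_2$.  This fails at $|F|=\la$, so $|F|\le c\la$ for some $c<1$ that
depends only on the tensions.  The quantity $F$ is still conserved, and each
of the three pieces of the path lies in a plane through the axis.  Along
each, $\zeta$ therefore changes by at most
\begin{equation}
\int_{-\infty}^{\infty}\frac{c\,dr}{\cosh r\,(\cosh^2\!r-c^2)^{1/2}}
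=2\artanh c.
\end{equation}
Hence (c) cannot occur when $\eta>3\artanh c$.

For equal tensions, the case treated in Ref.~\cite{CKS1}, we can find the
allowed region exactly.  Let $\mu_1=\mu_2=\mu$ and $\nu_1=\nu_2=\nu$, with
$\mu^2>\nu^2+\la^2$.  The half-turn about the $x$-axis, combined with the
exchange of $U$ and $V$, is now a symmetry of $G$.  By convexity, the
midpoint of any minimum and its image is a symmetric minimum, for which (c)
cannot occur.  So the box exists unless $U=V=O$ is a minimum among symmetric
configurations.  On these,
\begin{equation}
\tfrac12G=\mu h_1(U)+\nu r(U)+\la r_x(U),
\end{equation}
where $r_x$ is the distance from the $x$-axis, and $O$ is the origin.  Write
$k_1=(1,\bn)$.  The origin is a minimum if and only if, for all $\bw$,
\begin{equation}
\mu\,\bn\cd\bw\le\nu(w_x^2+w_y^2)^{1/2}+\la(w_y^2+w_z^2)^{1/2}.
\end{equation}
This says that $\mu\bn$ is the sum of a vector of length at most $\nu$ in the
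$xy$-plane and one of length at most $\la$ in the $yz$-plane.  Thus \emph{the
box exists everywhere except in the region}
\begin{equation}
\frac{\mu\sin\al}{\ga}\le
\sqrt{\nu^2-\frac{\mu^2\cos^2\al}{\ga^2}}+\sqrt{\la^2-\mu^2v^2},
\label{exact}
\end{equation}
\emph{where both roots are required to be real.}  In particular it exists at
every angle for $v>\la/\mu$.  This shows that the threshold in (\ref{acute})
cannot be improved.

Finally, we apply these results to $(p,q)$ strings.  With vanishing
Ramond--Ramond scalar, they obey the equations above with tensions
\begin{equation}
\mu^2=p^2+q^2/g_s^2, \label{pq}
\end{equation}
and both charges are conserved at junctions \cite{CFKS}.  The triangle
inequalities are strict whenever the charge vectors are not parallel.  We
take the colliding strings to have coprime charges and to be of distinct
types, $(p_1,q_1)\ne\pm(p_2,q_2)$.  As in Ref.~\cite{CFKS}, a link may carry
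any nonzero integer charge vector, coprime or not.  A $z$-link would carry no
charge, and so does not occur.

A string with $|p|,|q|\le1$ is light.  Indeed, if $p=p_a+p_b$ then
$p_a^2+p_b^2\ge|p|=p^2$, and likewise for $q$.  An F-string and a D-string can
therefore form only a single $(1,\pm1)$ link, with
$\mu_3^2=\mu_1^2+\mu_2^2$.  By (\ref{link}), this is possible at some angle if
and only if $\rho_1\rho_2>P^2$, that is, $P<\mu_1\mu_2/\mu_3$.  By (\ref{P}),
the condition is
\begin{equation}
v<\frac{\sqrt{1+g_s^2}}{1+g_s}\qquad(\mbox{F with D}). \label{vFD}
\end{equation}
Similarly, $(1,1)$ and $(1,-1)$ can form only a single $(2,0)$ or $(0,2)$
link, and (\ref{cks}) gives
\begin{equation}
v<\frac{\max(1,g_s)}{\sqrt{1+g_s^2}}\qquad
[(1,1)\mbox{ with }(1,-1)]. \label{v11}
\end{equation}
These are the single-link values of Refs.~\cite{CKS1,CKS2,CFKS}, but they
now apply to all webs.

Consider any other pair.  Suppose first that string 2 is an F-string.  Then
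string 1 has $q\ne0$, and may be oriented so that $p\ge1$.  The link
$(p-1,q)$ has
\begin{equation}
\mu_3^2=\mu_1^2-(2p-1)\le\mu_1^2-\mu_2^2<\rho_1^2+\rho_2^2,
\end{equation}
since $P<\mu_2$.  So (\ref{link}) holds for all $v$ when $\al\le\pi/4$, in
agreement with Refs.~\cite{CKS2,CFKS}.  A D-string is treated in the same way.

In the remaining pairs all four charges are nonzero, and at least one has
modulus 2 or more.  Suppose it is $p_1$, and orient the strings so that
$p_1\ge2$ and $p_2\ge1$.  Form a box in which the links $\la$ are F-strings
and the links $\nu_i$ have charges $(p_i-1,q_i)$.  Charge is conserved if
string 1 runs from $k_1$ to $\bar k_1$ and string 2 from $\bar k_2$ to $k_2$.
Then
\begin{equation}
\mu_i^2-\nu_i^2-\la^2=2(p_i-1),
\end{equation}
so (\ref{heavy}) holds, strictly for $i=1$.  The box exists for $\al\le\pi/4$
at all velocities satisfying (\ref{boxv}).  If the large charge is one of the
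$q_i$, we use D-strings for the links $\la$ instead.

We conclude that, \emph{for every $g_s>0$, the only pairs of distinct $(p,q)$
strings with a limiting velocity for junction formation are those in
(\ref{vFD}) and (\ref{v11}).}  For every other pair, a web exists at all
velocities close enough to 1, over at least half the range of angles.  With
single links alone, infinitely many pairs would have a limit, including
$(p,q)$ with $(p,-q)$ for all nonzero $p$ and $q$.  For example, let $(2,1)$
meet $(2,-1)$ at $g_s=1/2$.  Both possible links have tension 4, and
(\ref{cks}) requires $v<1/\sqrt2$.  Yet a box made of $(1,1)$, $(1,-1)$ and
two F-strings exists at every angle for all $v>1/\sqrt8$.

To summarize, the constraints derived from a single straight link are
complete for light strings, even when webs of arbitrary shape and with
arbitrarily many Y junctions are admitted.  This supports their use for F--D
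collisions in models of network evolution.  For heavier strings they are not
complete, and a high velocity does not by itself force the strings to pass
through each other.  How often a box actually forms is a dynamical question
that we have not addressed.  Colliding D-strings are known to produce pairs of
F-strings stretched between them \cite{JJP}, which suggests one way in which
it might be seeded.  Field-theory collisions of composite strings, in models
such as that of Ref.~\cite{BS}, could be compared directly with
(\ref{exact}).

\end{document}
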